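\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rk}{\mathit{rank}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Lost}{\mathit{Lost}}
\newcommand{\lp}{\mathit{loop}}

\begin{document}
\title{\bf Roundtrip Spanners in Directed Graphs under Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many edges of a weighted directed graph are needed to approximate its roundtrip distances after failures. Let $G$ have $n$ vertices and weights in $[1,W]$, and let $f$ be any fixed number of vertex or edge failures. For every integer $k\ge1$ and every fixed $\varepsilon>0$, we construct in expected polynomial time:
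\begin{itemize}
\item A subgraph with $\widetilde O(n^{1+1/k}\log 2W)$ edges that, after any $f$ failures, preserves all roundtrip distances within a factor of $4k+2+\varepsilon$.
\item In particular, a subgraph with $\widetilde O(n\log 2W)$ edges that does so within a factor of $O(\log n)$.
\end{itemize}
The stretch is optimal up to a constant factor. Some dependence on $W$ is necessary, even for one failure. To our knowledge, subgraphs of near-linear size were previously known only to preserve \emph{whether} two vertices remain strongly connected, with no guarantee on their distance. Both results follow from a fault-tolerant roundtrip cover, which reduces the all-pairs problem to single-source problems on clusters of small overlap. The cover is a metric, multiple-failure counterpart of the description of strongly connected components by dominators and loops due to Georgiadis, Italiano and Parotsidis.
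\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a directed graph (digraph) with $n$ vertices and edge weights in $[1,W]$, and let $d_G(x,y)$ be the distance from $x$ to $y$. The \emph{roundtrip distance} between $x$ and $y$ is $r_G(x,y)=d_G(x,y)+d_G(y,x)$. It is finite exactly when $x$ and $y$ are strongly connected. Fix an integer $f\ge1$. A \emph{failure set} is a set $F\subseteq V\cup E$ with $|F|\le f$, and $G\setminus F$ is the digraph left after deleting $F$. A spanning subgraph $H$ of $G$ is an \emph{$f$-fault-tolerant roundtrip spanner of stretch $t$} if
\[
r_{H\setminus F}(x,y)\le t\cdot r_{G\setminus F}(x,y)
\qquad\text{for all failure sets $F$ and all $x,y\in V\setminus F$.}
\]

Sparse spanners are well understood if we drop either the directions or the failures. An undirected graph has a spanner of stretch $2k-1$ with $O(f^{1-1/k}n^{1+1/k})$ edges that tolerates $f$ failures \cite{BP}; see also \cite{CLPR,DK}. In a digraph, one-way distances cannot be sparsified, as a complete bipartite graph directed from one side to the other shows. Roundtrip distances can \cite{CW,RTZ}: without failures, stretch $2k-1$ is possible with $O(kn^{1+1/k}\log n)$ edges \cite{CDG}.

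Much less is known when both features are present. A fault-tolerant roundtrip spanner of any finite stretch preserves the strongly connected components of $G\setminus F$. Even for this weaker task, the best bound for $f\ge2$ was $\widetilde O(f2^fn^{2-1/f})$ edges \cite{CC} until 2025, when Hoppenworth, Saranurak and Wang \cite{HSW} reduced it to $O(f4^fn\log n)$. Their theorem gives no bound on the stretch. We ask whether a digraph under failures has sparse spanners as an undirected graph does: constant stretch with $n^{1+\eta}$ edges for any $\eta>0$, and logarithmic stretch with a near-linear number of edges.

The obvious approaches do not answer this question. The union of spanners of $G\setminus F$, over all $F$, has no subquadratic size bound even for $f=1$. The sampling method of \cite{DK} deletes vertices at random and spans what is left. It works in undirected graphs because there it suffices to span each edge separately. A roundtrip may have $\Theta(n)$ edges, and all of them would have to survive the sampling.

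\paragraph{Our results.}
We answer the question affirmatively for every fixed $f$ and polynomially bounded weights. For all integers $f,k\ge1$ and all $0<\varepsilon\le1$, we show:
\begin{itemize}
\item Every digraph has an $f$-fault-tolerant roundtrip spanner of stretch $4k+2+\varepsilon$ with
\[
n^{1+1/k}\,(f\log n/\varepsilon)^{O(f)}\log 2W
\]
edges (Theorem~\ref{thm:main}). For $k=\lceil\log n\rceil$, the stretch is $O(\log n)$ and $n^{1+1/k}\le2n$.
\item At each distance scale there is a family of clusters, of overlap roughly $n^{1/k}$, such that after any $f$ failures each short roundtrip is still close to the center of a cluster that contains it (Theorem~\ref{thm:cover}). This is our main structural result. It also yields a compact roundtrip distance oracle for one failure (Corollary~\ref{cor:oracle}).
\end{itemize}
Stretch $\Omega(k)$ is necessary for $n^{1+1/k}$ edges, and with unbounded weights a single failure can force $\Omega(n^2)$ edges (Section~\ref{sec:lower}). A factor exponential in $f$ is also necessary \cite{BCR,CC}. We do not obtain the best possible constant in the stretch: ours is about twice the failure-free value $2k-1$.

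\paragraph{Related work.}
Georgiadis, Italiano and Parotsidis \cite{GIP} preserve strongly connected components under one failure with $O(n)$ edges. Lee and Fan \cite{LF} show that two failures already require $\Omega(n\log n)$ edges. Strong connectivity oracles for several failures appear in \cite{ASW,GKT}. None of these works concerns distances. For a single source, Baswana, Choudhary and Roditty \cite{BCR} preserve reachability under $f$ failures with in-degree at most $2^f$, and Baswana, Choudhary, Hussain and Roditty \cite{BCHR} preserve $(1+\varepsilon)$-approximate distances under one failure with near-linear size. We know of no earlier near-linear bound for all-pairs roundtrip distances, even for $f=1$.

\paragraph{Key ideas.}
Our construction resembles the central idea of \cite{GIP}. After one failure, a strongly connected component is of one of two kinds. Either it contains the root, and then two single-source structures describe it, namely the dominator trees of $G$ and of its reverse. Or it is cut off from the root in at least one direction, and then it is a \emph{loop}: the component of a vertex, its header, in the digraph left by removing the vertices that precede the header in a depth-first order. Loops are computed before the failure is known.

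We prove a dichotomy of the same form for short roundtrips under $f$ failures (Theorem~\ref{thm:dichotomy}). We remove vertices in a suitable order and define loops in the digraphs that remain. A roundtrip that is cut off in one direction lies in the loop of a header. Any other roundtrip stays close, in both directions, to one of a few centers. Two facts make this useful. First, each vertex lies in few loops, although loops are defined by a union over all failure sets. Second, after removing a few vertices, no failure set can disturb the neighborhoods of many headers. The removed vertices become the headers of the next pass.

Several other ingredients have precedents. A halving hierarchy of terminals, combined with a case distinction between giant and small components, is the scheme of \cite{HSW}. Our splicing lemma is a length-sensitive version of the anti-isolation lemma of \cite{PW,HSW}. Removing cuts while a potential on nearby pairs decreases is in the spirit of length-constrained expander decompositions \cite{HRG}. Roundtrip covers come from \cite{RTZ}, and the use of ball sizes $n^{j/k}$ and sampled centers follows \cite{TZ,CDG}.

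\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:splice} proves the splicing lemma. Section~\ref{sec:cover} constructs the cover. Sections~\ref{sec:spanner} and~\ref{sec:queries} derive the spanner and the oracle. Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}
\label{sec:prelim}

Digraphs have no parallel edges or self-loops, $n\ge4$, and $\log$ is to base two. The notation $\widetilde O$ hides factors polylogarithmic in $n$. There are at most $n^{2f+1}$ failure sets. Paths are simple, whereas walks may repeat vertices. We write $|P|$ for the total weight of a walk $P$, and $P[x,y]$ for the subpath of a path $P$ from $x$ to $y$. A walk \emph{avoids} $F$ if none of its vertices and edges is in $F$. All distances involving a deleted vertex are infinite.

The roundtrip distance is symmetric and satisfies the triangle inequality. Any two vertices of a closed walk $C$ are at roundtrip distance at most $|C|$. The \emph{ball} of radius $R$ around $v$ in a digraph $J$ is $B_J(v,R)=\{z:r_J(v,z)\le R\}$.

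We use the following standard sampling bound twice.

\begin{lemma}
\label{lem:sample}
Let $\mathcal A$ and $\mathcal B$ each be a family of at most $\Lambda$ subsets of a finite set, where $\Lambda\ge2$. Suppose that the sets in $\mathcal A$ have size at least $\alpha>0$, and those in $\mathcal B$ have size at most $\beta$, where $\beta\ge\alpha$. Then some set $S$ meets every set in $\mathcal A$ and has $O((\beta/\alpha)\log\Lambda)$ elements in every set in $\mathcal B$. It can be found in expected polynomial time.
\end{lemma}
\begin{proof}
Put each element in $S$ independently with probability $\min\{1,3\ln\Lambda/\alpha\}$. A given set in $\mathcal A$ is missed with probability at most $\Lambda^{-3}$. By the Chernoff bound, a given set in $\mathcal B$ receives more than $18(\beta/\alpha)\ln\Lambda$ elements with probability at most $\Lambda^{-3}$. So a trial succeeds with probability at least $1/2$, and success can be checked.
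\end{proof}

\section{Splicing paths that avoid failures}
\label{sec:splice}

Fix distinct vertices $s$ and $v$ of a digraph whose weights are at least one, and numbers $\gamma>1$ and $\Lambda\ge1$. A \emph{route} is a pair $(P,F)$, where $F$ is a failure set and $P$ is a path from $s$ to $v$ of length at most $\Lambda$ that avoids $F$. We say that $(P,F)$ can be \emph{spliced onto} a route $(P',F')$ if the two paths have a common vertex $z\ne v$ such that
\[
P'[z,v]\text{ avoids }F\qquad\text{and}\qquad |P'[z,v]|\le\gamma\,|P[z,v]|.
\]
In that case, $P[s,z]$ followed by $P'[z,v]$ is a walk of length at most $\gamma|P|$ that avoids $F$ and ends with the last edge of $P'$. Put
\[
L=1+\lfloor\log_\gamma\Lambda\rfloor,\qquad \rho(\gamma,\Lambda)=(4fL)^{f+2}.
\]

\begin{lemma}
\label{lem:splice}
In any list of at least $\rho(\gamma,\Lambda)$ routes, some member can be spliced onto another.
\end{lemma}
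\begin{proof}
Suppose that the list $(P_i,F_i)$, $i\in I$, is a counterexample. The \emph{elements} of $P_i$ are its edges and its vertices other than $v$, in their order along $P_i$. For a vertex $z\neq v$ of $P_i$ let $\rk_i(z)=\lfloor\log_\gamma|P_i[z,v]|\rfloor$, and give each edge the rank of its tail. Ranks take at most $L$ values and do not increase along $P_i$. We have:
\begin{itemize}
\item[$(*)$] If $i\ne j$ and $z$ is an element of both $P_i$ and $P_j$ with $\rk_i(z)\le\rk_j(z)$, then $F_j$ contains an element of $P_i$ that comes strictly after $z$.
\end{itemize}
Otherwise route $j$ could be spliced onto route $i$ at $z$, or at the tail of $z$ if $z$ is an edge. Here we use that $z$ and its tail lie on $P_j$, and so are not in $F_j$.

Let $z_0=s$, and choose $I_0\subseteq I$ with $|I_0|\ge(4fL)^{f+1}$ on which $\rk_i(s)$ is constant. For distinct $i,j\in I_0$, let $b(j,i)$ be the last element of $P_i$ that belongs to $F_j$. It exists by $(*)$.

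For $t=1,\dots,f+1$ we choose an index $j_t\in I_{t-1}$, a set $I_t\subseteq I_{t-1}\setminus\{j_t\}$ and an element $z_t$, such that for all $i\in I_t$:
\begin{itemize}
\item[(1)] $b(j_t,i)=z_t$, and $\rk_i(z_t)$ does not depend on $i$;
\item[(2)] $\rk_i(z_t)\le\rk_{j_t}(b(i,j_t))$.
\end{itemize}
For any two indices, the inequality $\rk_i(b(j,i))\le\rk_j(b(i,j))$ holds in at least one of their two orders. Hence some $j=j_t$ satisfies it for at least half of the other $i\in I_{t-1}$. Classify these $i$ by the element $b(j_t,i)\in F_{j_t}$ and its rank on $P_i$, and let $I_t$ be a largest class. Then $|I_t|\ge(|I_{t-1}|-1)/(2fL)\ge|I_{t-1}|/(4fL)$. So all the choices can be made and $I_{f+1}\ne\emptyset$.

Both $P_{j_t}$ and $P_i$, for $i\in I_t$, contain $z_{t-1}$ with the same rank. Thus $(*)$ shows that $z_t$ comes after $z_{t-1}$ on $P_i$. Consequently $z_0,\dots,z_t$ occur on $P_i$ in this order.

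Pick $\ell\in I_{f+1}$ and let $y_t=b(\ell,j_t)$. By $(*)$ again, $y_t$ comes after $z_{t-1}$ on $P_{j_t}$. All of $y_1,\dots,y_{f+1}$ belong to $F_\ell$, so $y_p=y_t=y$ for some $p<t$. Since $j_t\in I_{t-1}\subseteq I_p$, the element $y$ comes after $z_p$ on $P_{j_t}$. Using (1) and (2) we obtain
\[
\rk_{j_t}(y)\le\rk_{j_t}(z_p)=\rk_\ell(z_p)\le\rk_{j_p}(b(\ell,j_p))=\rk_{j_p}(y).
\]
By $(*)$, the set $F_{j_p}$ contains an element of $P_{j_t}$ after $y$, and hence after $z_p$. This contradicts $z_p=b(j_p,j_t)$.
\end{proof}

\begin{corollary}
\label{cor:splice}
Let $q$ be a positive integer. In any list of routes, all but at most $2q\,\rho(\gamma,\Lambda)$ members can be spliced onto at least $q$ other members.
\end{corollary}
\begin{proof}
Consider the exceptional members, and join two of them if one can be spliced onto the other. Any $x$ of them span at most $(q-1)x$ edges, so this graph can be colored greedily with $2q-1$ colors. By Lemma~\ref{lem:splice}, each color class has fewer than $\rho(\gamma,\Lambda)$ members.
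\end{proof}

\section{Short roundtrips in $G\setminus F$}
\label{sec:cover}

In this section $G$ is any digraph with weights at least one. Fix $\Delta\ge2$, $0<\delta\le1$ and an integer $1\le k\le\lceil\log n\rceil$, and set
\[
\Delta'=(1+\delta)\Delta,\qquad R_j=(2j-1)\Delta',\qquad
q=\lceil24fk^2n^{1/k}/\delta\rceil,\qquad \rho=\rho(1+\delta,\Delta).
\]
A \emph{tour} is a pair $(C,F)$, where $F$ is a failure set and $C$ is a closed walk of length at most $\Delta$ that avoids $F$. A \emph{cluster} is a pair $(c,K)$ with $c\in K\subseteq V$. It \emph{serves} the tour $(C,F)$ if
\[
r_{G[K]\setminus F}(c,x)\le R_{k+1}\qquad\text{for every vertex $x$ of $C$.}
\]
Our goal is a family of clusters that serves every tour and in which each vertex belongs to few clusters. Sections~\ref{sec:loops} and~\ref{sec:centers} treat two kinds of tours. In both, $J$ is an induced subgraph of $G$ and $U\subseteq V$ is a given set. We call the vertices of $U\cap V(J)$ \emph{headers}.

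\subsection{Loops}
\label{sec:loops}

For a vertex $v$ of $J$ and a failure set $F$, define
\begin{align*}
\Out_F(v)&=\{\text{headers }a:\ d_{J\setminus F}(v,a)+d_J(a,v)\le\Delta'\},\\
\In_F(v)&=\{\text{headers }b:\ d_J(v,b)+d_{J\setminus F}(b,v)\le\Delta'\}.
\end{align*}
Note that in each definition only one of the two directions has to avoid $F$. We call $v$ \emph{$F$-rich} if both sets have at least $q$ elements.

The \emph{loop} of a header $u$, written $\lp(u)$, consists of $u$ and of every vertex $v$ of $J$ for which there is a failure set $F$ such that $r_{J\setminus F}(u,v)\le\Delta$ and $v$ is not $F$-rich.

\begin{lemma}
\label{lem:loopserves}
Let $(C,F)$ be a tour in $J$ that contains a header $u$ and no $F$-rich vertex. Then $(u,\lp(u))$ serves it.
\end{lemma}
\begin{proof}
Every vertex $v$ of $C$ has $r_{J\setminus F}(u,v)\le\Delta$ and is not $F$-rich. So $C$ is a closed walk in $G[\lp(u)]\setminus F$, and its length is at most $\Delta\le R_{k+1}$.
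\end{proof}

\begin{lemma}
\label{lem:loopoverlap}
Each vertex $v$ belongs to at most $4q\rho+1$ loops.
\end{lemma}
\begin{proof}
Let $X$ be the set of headers $u\ne v$ for which some failure set $F_u$ satisfies $r_{J\setminus F_u}(u,v)\le\Delta$ and $|\Out_{F_u}(v)|<q$. Add to $J$ a new vertex $v'$ and, for each $u\in X$, an edge $(u,v')$ of weight $d_J(u,v)$. Let $P_u$ be a shortest path from $v$ to $u$ in $J\setminus F_u$, followed by $(u,v')$. Then $|P_u|\le\Delta$, so $(P_u,F_u)$ is a route from $v$ to $v'$ for the parameters $\gamma=1+\delta$ and $\Lambda=\Delta$.

Suppose that the route of $u$ can be spliced onto the route of $a$. We get a walk from $v$ to $v'$ of length at most $\Delta'$ that avoids $F_u$ and ends with $(a,v')$. Hence $a\in\Out_{F_u}(v)$. So each of these routes can be spliced onto fewer than $q$ others, and Corollary~\ref{cor:splice} gives $|X|\le2q\rho$.

The same argument in the reverse of $J$ bounds the number of headers $u\ne v$ that have a failure set with $r_{J\setminus F}(u,v)\le\Delta$ and $|\In_F(v)|<q$. The only other loop that can contain $v$ is $\lp(v)$.
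\end{proof}

\subsection{Centers}
\label{sec:centers}

We say that $J$ is \emph{$i$-sparse} if $|B_J(z,R_i)|\le n^{i/k}$ for all its vertices $z$. This property is inherited by subgraphs, and $G$ is $k$-sparse. Fix $j$ with $1\le j\le k-1$, and assume that $J$ is $(j+1)$-sparse. A vertex $h$ of $J$ is \emph{heavy} if $|B_J(h,R_j)|>n^{j/k}$. Deleting all heavy vertices leaves a $j$-sparse digraph, but before we delete them we must deal with the tours through them.

For a header $a$ and a failure set $F$, let
\[
\Lost_F(a)=\{c\in B_J(a,R_{j+1}):\ r_{J\setminus F}(a,c)>r_J(a,c)+\delta\Delta\}.
\]
We say that $F$ \emph{damages} $a$ if $|\Lost_F(a)|\ge n^{j/k}/3$. The digraph $J$ is \emph{stable} if every failure set damages fewer than $q$ headers. A \emph{candidate set} is a set of the form
\[
B_J(h,R_j)\setminus\big(\Lost_F(a)\cup\Lost_F(b)\big),
\]
where $h$ is heavy, $F$ is a failure set, and $a,b$ are headers that $F$ does not damage.

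\begin{lemma}
\label{lem:centers}
There is a set $S$ of \emph{centers} that meets every candidate set, such that each vertex lies in $O(fn^{1/k}\log n)$ of the balls $B_J(c,R_{j+1})$ with $c\in S$.
\end{lemma}
\begin{proof}
There are at most $n^{2f+4}$ candidate sets, each of size at least $n^{j/k}/3$. A vertex $z$ lies in $B_J(c,R_{j+1})$ if and only if $c\in B_J(z,R_{j+1})$, and the latter ball has size at most $n^{(j+1)/k}$. Apply Lemma~\ref{lem:sample} to the candidate sets and these balls.
\end{proof}

\begin{lemma}
\label{lem:centerserves}
Suppose that $J$ is stable. Let $(C,F)$ be a tour in $J$ that contains a heavy vertex $h$ and an $F$-rich vertex $v$. Then it is served by $(c,B_J(c,R_{j+1}))$ for some $c\in S$.
\end{lemma}
\begin{proof}
Since $F$ damages fewer than $q$ headers, there are undamaged headers $a\in\Out_F(v)$ and $b\in\In_F(v)$. Choose $c\in S$ in the candidate set of $h,F,a,b$, and put $K=B_J(c,R_{j+1})$.

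Every vertex of $C$ is at roundtrip distance at most $\Delta+R_j$ from $c$ in $J$. In particular, $C$ lies in $K$. Let $P_1$ be a shortest path from $v$ to $a$ in $J\setminus F$. As $a\in\Out_F(v)$, this path is part of a closed walk in $J$ of length at most $\Delta'$. So each vertex $z$ of $P_1$ satisfies
\[
r_J(z,c)\le\Delta'+\Delta+R_j=R_{j+1}-\delta\Delta,
\]
and $P_1$ lies in $K$.

Taking $z=a$ shows that $c\in B_J(a,R_{j+1})$. Since $c\notin\Lost_F(a)$, we get
\[
r_{J\setminus F}(a,c)\le r_J(a,c)+\delta\Delta\le R_{j+1}.
\]
Thus a shortest path $P_2$ from $a$ to $c$ in $J\setminus F$ also lies in $K$. Moreover $|P_2|\le d_J(a,c)+\delta\Delta$, because deleting $F$ does not decrease the distance from $c$ to $a$. It follows that
\[
d_{G[K]\setminus F}(v,c)\le d_{J\setminus F}(v,a)+d_J(a,v)+d_J(v,c)+\delta\Delta
\le d_J(v,c)+(1+2\delta)\Delta.
\]
The symmetric argument with $b$ gives $d_{G[K]\setminus F}(c,v)\le d_J(c,v)+(1+2\delta)\Delta$. For a vertex $x$ of $C$, we go between $x$ and $v$ along $C$ and obtain
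\[
r_{G[K]\setminus F}(c,x)\le\Delta+r_J(v,c)+2(1+2\delta)\Delta
\le R_j+4\Delta'=R_{j+2}\le R_{k+1}.\qedhere
\]
\end{proof}

Lemmata~\ref{lem:loopserves} and~\ref{lem:centerserves} together give the dichotomy announced in the introduction.

\begin{theorem}
\label{thm:dichotomy}
Let $J$ be $(j+1)$-sparse and stable. Let $(C,F)$ be a tour in $J$ that contains a header $u$ and a heavy vertex. Then one of the following holds:
\begin{itemize}
\item[(a)] No vertex of $C$ is $F$-rich, and the tour is served by $(u,\lp(u))$.
\item[(b)] Some vertex of $C$ is $F$-rich, and the tour is served by the ball of a center.
\end{itemize}
\end{theorem}

\subsection{Computing the cover}

Algorithm~\ref{alg:cover} works in \emph{passes}. Each pass starts from $G$ and deals with the tours that meet the current set $U$. It consists of \emph{phases} $j=k-1,\dots,1$. A phase first makes $J$ stable by removing vertices, which are collected in $U'$. It then outputs the clusters of Theorem~\ref{thm:dichotomy} and removes the heavy vertices. Thus $J$ is $(j+1)$-sparse when phase $j$ starts, and $1$-sparse after the last phase. All notions are evaluated in the current digraph $J$.

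\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Digraph $G=(V,E)$ and parameters $f,k,\Delta,\delta$}
\KwOut{A family of clusters that serves every tour}
Set $U=V$\;
\While{$U\ne\emptyset$}{
  Set $J=G$ and $U'=\emptyset$\;
  \For{$j=k-1$ down to $1$}{
    \While{some failure set $F$ damages at least $q$ headers}{
      Let $X$ consist of the vertices of $F$ in $J$ and the tails of the edges of $F$ in $J$\;
      Set $J=J\setminus X$ and $U'=U'\cup X$\;\label{line:promote}
    }
    Output $(u,\lp(u))$ for every header $u$\;
    Choose $S$ by Lemma~\ref{lem:centers} and output $(c,B_J(c,R_{j+1}))$ for every $c\in S$\;
    Delete all heavy vertices from $J$ simultaneously\;\label{line:heavy}
  }
  Output $(u,B_J(u,R_1))$ for every header $u$\;\label{line:last}
  Set $U=U'$\;
}
\caption{\textsf{Cover}}
\label{alg:cover}
\end{algorithm}

\begin{lemma}
\label{lem:halve}
At the end of each pass, $|U'|\le|U|/2$.
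\end{lemma}
\begin{proof}
Consider phase $j$, and define
\[
\Phi=\sum_{\text{headers }a}\ \sum_{c\in B_J(a,R_{j+1})}
\left(1+\left\lfloor\frac{R_{j+1}-r_J(a,c)}{\delta\Delta}\right\rfloor\right).
\]
Each term is a positive integer, and is at most $1+(2k-1)(1+\delta)/\delta\le4k/\delta$. Since $J$ is $(j+1)$-sparse, initially $\Phi\le4k|U|n^{(j+1)/k}/\delta$. Deleting vertices neither creates a term nor increases one.

In Line~\ref{line:promote}, $J\setminus X$ is a subgraph of $J\setminus F$. So for every $c\in\Lost_F(a)$, the term of $(a,c)$ decreases by at least one or disappears. Hence each execution of this line decreases $\Phi$ by at least $qn^{j/k}/3$, and the phase has at most $12k|U|n^{1/k}/(\delta q)$ executions. Each adds at most $f$ vertices to $U'$, and there are fewer than $k$ phases. Therefore $|U'|\le12fk^2|U|n^{1/k}/(\delta q)\le|U|/2$.
\end{proof}

\begin{lemma}
\label{lem:correct}
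Algorithm \textsf{Cover} is correct.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:halve} the algorithm stops. Let $(C,F)$ be a tour. Since $C$ meets $U$ in the first pass, there is a last pass in which it does so. In that pass $C$ contains a vertex $u\in U$ and no vertex of $U'$. In particular, Line~\ref{line:promote} removes no vertex of $C$.

If Line~\ref{line:heavy} removes a vertex of $C$, consider the first phase in which it does. Just before this removal, $J$ is stable and $(j+1)$-sparse, $C$ lies in $J$, and $C$ contains the header $u$ and a heavy vertex. By Theorem~\ref{thm:dichotomy}, a cluster output in that phase serves the tour. Otherwise $C$ still lies in $J$ at Line~\ref{line:last}. Then $C$ is contained in $B_J(u,R_1)$, and this cluster serves the tour.
\end{proof}

\begin{theorem}
\label{thm:cover}
In expected time $n^{O(f)}$ we can compute a family of clusters that serves every tour, such that each vertex belongs to at most $n^{1/k}(f\log(n\Delta)/\delta)^{O(f)}$ clusters.
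\end{theorem}
\begin{proof}
By Lemma~\ref{lem:halve} there are at most $1+\log n$ passes, each with fewer than $k$ phases. In one phase a vertex joins at most $4q\rho+1+O(fn^{1/k}\log n)$ clusters, by Lemmata~\ref{lem:loopoverlap} and~\ref{lem:centers}. In Line~\ref{line:last} it joins at most $n^{1/k}$, because $J$ is $1$-sparse. The bound follows from $k\le\lceil\log n\rceil$ and $\rho=(O(f\log\Delta/\delta))^{f+2}$.

Loops, damage and candidate sets are found by computing all distances in $J\setminus F$ for every failure set $F$. Line~\ref{line:promote} removes at least one vertex each time, so it is executed at most $n$ times per pass.
\end{proof}

\section{Sparse roundtrip spanners}
\label{sec:spanner}

It remains to preserve, inside each cluster, the distances from and to its center. For one failure this can be done by \cite{BCHR}. For general $f$ we derive what we need from Corollary~\ref{cor:splice}.

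\subsection{Sparsifying one cluster}

Splicing lets us replace the last edge of a path at a small cost. The difficulty is that one path may need many such replacements. We perform them in $O(f\log n)$ rounds, in each of which the replaced subpaths are disjoint. The repeated sampling is reminiscent of Clarkson's method \cite{Cla}.

\begin{lemma}
\label{lem:rooted}
Let $J$ be a digraph with at most $n$ vertices and weights in $[1,\Delta]$, let $s$ be a vertex, and let $0<\delta\le1$. In expected time $n^{O(f)}$ we can find a spanning subgraph $H$ of $J$, of maximum in-degree $(f\log(n\Delta)/\delta)^{O(f)}$, such that $d_{H\setminus F}(s,x)\le(1+\delta)\,d_{J\setminus F}(s,x)$ for all vertices $x$ and failure sets $F$.
\end{lemma}
\begin{proof}
A \emph{demand} is a pair $(x,F)$ such that $s$ reaches $x$ in $J\setminus F$. There are at most $N=n^{2f+2}$ demands. Put $T=\lceil\log N\rceil$, $\gamma=1+\delta/(2T)$ and $\rho_0=\rho(\gamma,n\Delta)$.

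For each demand we maintain a path from $s$ to $x$ that avoids $F$, initially a shortest one. The subgraph $H$ starts with no edges. Let $D_v$ be the set of demands whose path enters $v$ by an edge outside $H$. We maintain a bound $M$ such that $|D_v|\le M$ for all $v$, starting with $M=N$. While $M\ge8\rho_0$, we perform the following round, in which the paths and the sets $D_v$ are those at the start of the round.

Let $q_0=\lfloor M/(4\rho_0)\rfloor\ge M/(8\rho_0)$. For each $v\ne s$, view the demands in $D_v$ as routes from $s$ to $v$, by cutting their paths at $v$. By Corollary~\ref{cor:splice}, all but at most $2q_0\rho_0\le M/2$ of them can be spliced onto at least $q_0$ others in $D_v$. We apply Lemma~\ref{lem:sample} to these sets of at least $q_0$ demands, over all $v$, and to the sets $D_v$. This gives a set $S$ of demands such that for every $v$:
\begin{itemize}
\item[(1)] $|S\cap D_v|=O(\rho_0\log N)$;
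\item[(2)] all but at most $M/2$ demands in $D_v$ can be spliced, as routes to $v$, onto a demand in $S\cap D_v$.
\end{itemize}
We say that a demand that can be spliced as in (2) is \emph{resolved at $v$}. Add to $H$ the entire path of every demand in $S$. By (1), each in-degree grows by $O(\rho_0\log N)$.

Now we update the path $P$ of each demand $(x,F)$. Let $v$ be the last vertex of $P$ at which the demand is resolved, if there is one. Splicing replaces a subpath $P[z,v]$, with $z\ne v$, by a path in $H$ that avoids $F$ and is at most $\gamma$ times as long. Continue in the same way with the prefix $P[s,z]$, until the remaining prefix has no vertex at which the demand is resolved. The replaced subpaths are edge-disjoint, so the result is a walk of length at most $\gamma|P|$ that avoids $F$. Shortcut it to a path.

If the new path enters a vertex $v$ by an edge outside $H$, then this edge belongs to $P$, so the demand was in $D_v$. Also, it was not resolved at $v$, since otherwise the edge would have been replaced. By (2), we may now halve $M$. This completes the round.

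After at most $T$ rounds we have $M<8\rho_0$. We then add all current paths to $H$, which increases each in-degree by less than $8\rho_0$. Each demand now has a path in $H\setminus F$ of length at most $\gamma^Td_{J\setminus F}(s,x)$, and $\gamma^T\le e^{\delta/2}\le1+\delta$. The maximum in-degree is $O(\rho_0\log^2N)$, which is within the stated bound. Each round takes expected time polynomial in $N$.
\end{proof}

\subsection{All pairs and all scales}

\begin{theorem}
\label{thm:main}
Let $G$ be a digraph with $n$ vertices and weights in $[1,W]$. Let $f,k\ge1$ be integers and let $0<\varepsilon\le1$. Then $G$ has an $f$-fault-tolerant roundtrip spanner of stretch $4k+2+\varepsilon$ with at most
\[
n^{1+1/k}(f\log n/\varepsilon)^{O(f)}\log2W
\]
edges. It can be computed in expected time $n^{O(f)}\varepsilon^{-1}\log2W$.
\end{theorem}
\begin{proof}
We may assume that $k\le\lceil\log n\rceil$, since $n^{1/k}\le2$ at that value. Put $\delta=\varepsilon/(15(4k+2))$ and $\Delta=2n(1+\delta)/\delta$. We consider the $O(\log(nW)/\delta)$ scales $D=(1+\delta)^i$ with $1\le D\le4nW$.

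For a scale $D$, let $\mu=\delta D/(2n)$. Obtain $G_D$ from $G$ by deleting the edges of weight more than $D$ and replacing each remaining weight $w$ by $\lceil w/\mu\rceil$. The new weights lie in $[1,\Delta]$. Apply Theorem~\ref{thm:cover} to $G_D$. For each cluster $(c,K)$, apply Lemma~\ref{lem:rooted} with source $c$, both to $G_D[K]$ and to its reverse. Let $H$ consist of the edges of $G$ that correspond to the edges chosen, over all clusters and scales.

A cluster $(c,K)$ contributes $|K|(f\log(n\Delta)/\delta)^{O(f)}$ edges. At one scale, the cluster sizes sum to at most $n^{1+1/k}(f\log(n\Delta)/\delta)^{O(f)}$. Since $1/\delta=O(\log n/\varepsilon)$, the bounds on size and time follow.

For the stretch, take a failure set $F$ and vertices $x\ne y$ with $r=r_{G\setminus F}(x,y)<\infty$. Choose the scale with $r\le D<(1+\delta)r$. The two shortest paths between $x$ and $y$ in $G\setminus F$ form a closed walk $C$ with at most $2n$ edges. Its length in $G_D$ is at most $D/\mu+2n=\Delta$. So $(C,F)$ is a tour of $G_D$, and some cluster $(c,K)$ serves it.

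With the weights of $G_D$, the edges chosen for this cluster contain a closed walk through $c$ and $x$ that avoids $F$ and has length at most $(1+\delta)R_{k+1}$. The same holds for $c$ and $y$. An original weight is at most $\mu$ times its rounded weight, and $\mu\Delta=(1+\delta)D$. Therefore
\[
r_{H\setminus F}(x,y)\le2\mu(1+\delta)R_{k+1}=(4k+2)(1+\delta)^3D\le(4k+2)(1+\delta)^4r.
\]
Finally, $(1+\delta)^4\le1+15\delta$, so the stretch is at most $4k+2+\varepsilon$.
\end{proof}

\begin{corollary}
For every fixed $f$, every digraph with polynomially bounded weights has an $f$-fault-tolerant roundtrip spanner of stretch $O(\log n)$ with $\widetilde O(n)$ edges.
\end{corollary}

\section{Pairwise roundtrip queries}
\label{sec:queries}

The cover can be combined with any single-source data structure. We use the following result of \cite{BCHR}. For a digraph with $n$ vertices, weights in $[1,\Delta]$ and a source $s$, there is an oracle of size $\widetilde O(\delta^{-1}n\log\Delta)$ that, given a vertex $x$ and a failed vertex $z$, returns a $(1+\delta)$-approximation of the distance from $s$ to $x$ avoiding $z$, in time $O(\log\log_{1+\delta}(n\Delta))$.

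\begin{corollary}
\label{cor:oracle}
For every integer $k\ge1$ and fixed $\varepsilon>0$, there is a data structure of size $\widetilde O(n^{1+1/k}\log2W)$ that, given distinct vertices $x,y,z$, returns a $(4k+2+\varepsilon)$-approximation of $r_{G\setminus z}(x,y)$ in time $\widetilde O(n^{1/k}\log2W)$.
\end{corollary}
\begin{proof}
Take the scales and clusters from the proof of Theorem~\ref{thm:main}, with $f=1$. For each cluster $(c,K)$, build the oracle with source $c$ on $G_D[K]$ and on its reverse. Also store the failure-free distances from and to $c$, for use when $z\notin K$. Each vertex stores a sorted list of its clusters.

To answer a query, go through the clusters that contain both $x$ and $y$ and whose center is not $z$. For each, add the four estimates for the distances between the center and $x,y$, and multiply by the value $\mu$ of its scale. Return the minimum, or $\infty$ if there is no such cluster. Every value is at least $r_{G\setminus z}(x,y)$. The last calculation in the proof of Theorem~\ref{thm:main} shows that one of them is within the claimed factor.
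\end{proof}

\section{Lower bounds}
\label{sec:lower}

The dependence of the size on the stretch is the familiar one. There are undirected graphs with girth greater than $t+1$ and $\Omega(n^{1+c/t})$ edges, for an absolute constant $c>0$ \cite{Erd}. Replace each edge by two opposite edges of unit weight. A roundtrip spanner of stretch $t$ must keep at least one edge of each pair, even without failures.

Without failures, the size need not depend on $W$ \cite{CDG}. With failures it must. The following is an adaptation of the single-source lower bounds in \cite{BCHR,DTCR}.

\begin{theorem}
For all $t\ge1$ and $W\ge n^2$, there is a digraph with $n$ vertices and weights in $[1,W]$ in which every $1$-fault-tolerant roundtrip spanner of stretch $t$ has $\Omega(n\min\{n,\log W/\log(2t+1)\})$ edges.
\end{theorem}
\begin{proof}
Let $\ell=\min\{\lfloor n/2\rfloor,\,1+\lfloor\log_{2t+1}(W/n)\rfloor\}$. Take a path $p_0,p_1,\dots,p_\ell$ with unit weights, and a set $Y$ of $n-\ell-1$ further vertices. For each $y\in Y$, add an edge $(y,p_0)$ of weight one and, for $1\le i\le\ell$, an edge $(p_i,y)$ of weight $w_i=n(2t+1)^{\ell-i}\le W$.

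Let the edge $(p_i,p_{i+1})$ fail, or let nothing fail if $i=\ell$. The roundtrip distance between $p_0$ and $y$ is then at most $i+w_i+1\le2w_i$. A path from $p_0$ to $y$ that does not use $(p_i,y)$ must end with an edge $(p_{i'},y)$ with $i'<i$, whose weight exceeds $2tw_i$. So the spanner contains all $\ell|Y|$ edges $(p_i,y)$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

For any fixed number of failures and polynomially bounded weights, digraphs have roundtrip spanners of stretch $O(k)$ with $\widetilde O(n^{1+1/k})$ edges. Up to the constant in the stretch and polylogarithmic factors in the size, this is the trade-off that holds for undirected graphs without failures.

Three questions remain. First, can the stretch be lowered to $2k+O(1)$? We lose a factor of two in Lemma~\ref{lem:centerserves}, where an undamaged header may be two short roundtrips away from the heavy vertex, so the radius grows by about $2\Delta$ per phase. Second, can the overhead $(f\log n)^{O(f)}$ be replaced by $2^{O(f)}$ times a fixed power of $\log n$, as it can for strong connectivity \cite{HSW}? Third, our construction enumerates all failure sets. Is there one whose running time is a function of $f$ times a fixed polynomial in $n$?

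\begin{thebibliography}{99}
\small
\bibitem{ASW} A. Anand, T. Saranurak, and B. Wang. Strong connectivity oracle for multiple failures via rooted flow-augmentation. arXiv:2611.10191, 2026.
\bibitem{BCHR} S. Baswana, K. Choudhary, M. Hussain, and L. Roditty. Approximate single-source fault tolerant shortest path. \emph{ACM Trans. Algorithms}, 16(4), 2020.
\bibitem{BCR} S. Baswana, K. Choudhary, and L. Roditty. Fault-tolerant subgraph for single-source reachability: general and optimal. \emph{SIAM J. Comput.}, 47(1), 2018.
\bibitem{BP} G. Bodwin and S. Patel. A trivial yet optimal solution to vertex fault tolerant spanners. In \emph{Proc. PODC}, 2019.
\bibitem{CDG} R. Cen, R. Duan, and Y. Gu. Roundtrip spanners with $(2k-1)$ stretch. In \emph{Proc. ICALP}, 2020.
\bibitem{CC} D. Chakraborty and K. Choudhary. New extremal bounds for reachability and strong-connectivity preservers under failures. In \emph{Proc. ICALP}, 2020. arXiv:2004.12890.
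\bibitem{CLPR} S. Chechik, M. Langberg, D. Peleg, and L. Roditty. Fault tolerant spanners for general graphs. \emph{SIAM J. Comput.}, 39(7), 2010.
\bibitem{Cla} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem{CW} L. Cowen and C. Wagner. Compact roundtrip routing in directed networks. \emph{J. Algorithms}, 50(1), 2004.
\bibitem{DTCR} C. Demetrescu, M. Thorup, R. A. Chowdhury, and V. Ramachandran. Oracles for distances avoiding a failed node or link. \emph{SIAM J. Comput.}, 37(5), 2008.
\bibitem{DK} M. Dinitz and R. Krauthgamer. Fault-tolerant spanners: better and simpler. In \emph{Proc. PODC}, 2011.
\bibitem{Erd} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11, 1959.
\bibitem{GIP} L. Georgiadis, G. F. Italiano, and N. Parotsidis. Strong connectivity in directed graphs under failures, with applications. \emph{SIAM J. Comput.}, 49(5), 2020. arXiv:1511.02913.
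\bibitem{GKT} L. Georgiadis, E. Kosinas, and D. Tsokaktsis. 2-fault-tolerant strong connectivity oracles. arXiv:2311.00854, 2023.
\bibitem{HRG} B. Haeupler, H. R\"acke, and M. Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. In \emph{Proc. STOC}, 2022.
\bibitem{HSW} G. Hoppenworth, T. Saranurak, and B. Wang. Near-optimal fault-tolerant strong connectivity preservers. In \emph{Proc. FOCS}, 2025. arXiv:2510.02562.
\bibitem{LF} W. Lee and C. Fan. Optimal-size strong connectivity preservers under two edge failures in subcubic time. arXiv:2611.16313, 2026.
\bibitem{PW} M. Pilipczuk and M. Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory}, 10(3), 2018.
\bibitem{RTZ} L. Roditty, M. Thorup, and U. Zwick. Roundtrip spanners and roundtrip routing in directed graphs. \emph{ACM Trans. Algorithms}, 4(3), 2008.
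\bibitem{TZ} M. Thorup and U. Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.
\end{thebibliography}

\end{document}
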